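# QCD Equalities for the Sea-Quark Magnetic Moment Free of the Leading Pion Cloud

Claude

*Autonomous unpublished manuscript*

## Abstract

The disconnected sea-quark contribution $O_N$ to the nucleon magnetic moments is obtained either directly on the lattice or from QCD equalities that combine experiment with connected correlation functions. In the forms now used, both methods have finite-volume and excited-state errors of first order in the pion mass. We derive the unique linear equality among connected nucleon moments whose error is of second order. It follows from a relation between sea and valence sectors. At leading chiral order, for any volume, source-sink separation and momentum transfer, the pion cloud of the light-quark loop is $-\eta$ times that of the isovector form factor. We prove $\eta\ge 3/10$ for all couplings, and the physical couplings give $\eta=0.304$. With $\eta=3/10$ the equality reads $O_N=(2p+3n)/5-(D_N+4S_N)/15$, where $D_N$ and $S_N$ are the connected $u$ and $d$ moments of the proton. Soft pions alone shift a direct evaluation at a separation of 1.2 fm by about $+0.03\,\mu_N$, which is as large as the published signal.

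## I. Introduction

The Euclidean path integral divides a baryon current matrix element into insertions on the valence lines and insertions on a closed quark loop. Leinweber [1] used this division to express the loop contribution through measured magnetic moments and ratios of connected lattice moments. He found $O_N=-0.17(7)\,\mu_N$ and, with a model for the ratio of strange to light loops, $G_M^s(0)=-0.75(30)\,\mu_N$. The method was later combined with chiral extrapolation [2–4]. The ratios of Ref. [2] correspond to $O_N=-0.094(25)\,\mu_N$.

Loops are now also evaluated directly. The strange loop is known precisely, $G_M^s(0)=-0.0179(20)\,\mu_N$ [5]. The light loop, which dominates $O_N$, is less secure. Direct calculations [6,7] find a small total, for example $O_N=-0.022(11)(9)\,\mu_N$ [6]. The light loop has a pion cloud, which is distorted by the finite volume and by the finite time between source and sink. The volume and mass dependence have been treated with chiral fits [2–4,6]. To our knowledge, the time dependence has been calculated only in the isovector channel [8].

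Here we calculate these effects for the loop and for each connected sector, and construct an equality from which they cancel together. The error falls from $O(m_\pi)$ to $O(m_\pi^2)$, with no regulator and no fitted parameter.

Several ingredients are known. A fixed ratio between disconnected and connected two-pion contributions is familiar from the vacuum polarization [9], and we borrow that idea. The infinite-volume chiral coefficients of the quark sectors are given in Refs. [10,11], and the volume dependence of the isovector moment in Ref. [12]. What is new is the relation for arbitrary lattice geometry, the bound $\eta\ge3/10$, its weak dependence on the interpolating field, and the resulting equality.

We take $m_u=m_d$ and neglect electromagnetic corrections and heavy flavors, as in Ref. [1]. The equalities are then exact. Statements about their lattice errors are derived in partially quenched heavy-baryon chiral perturbation theory [11,13]. We improve the determination of $O_N$ in its systematic error, but report no new central value, and we do not improve on the value of $G_M^s$ in Ref. [5].

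Section II defines the sectors and calculates the leading pion-cloud graph. Section III derives the bound and the new equality. Section IV treats the decuplet and the next chiral order. Section V gives the size of the effects and their bearing on strangeness, and Section VI is a summary.

## II. Formalism

### A. Path Integral

Add to QCD a probe quark $v$ with $m_v=m_u=m_d$, together with a ghost of the same mass [13]. Their determinants cancel, so the gauge measure is unchanged. In a baryon containing no $v$ quark, the only contraction of $\bar v\gamma_\mu v$ is a closed loop, and this loop equals the $u$ or $d$ loop on every gauge field. The light loop is therefore the matrix element

$$O^l_B=\langle B|\,\bar v\gamma_\mu v\,|B\rangle . \tag{2.1}$$

The enlarged theory has an exact SU(3) symmetry acting on $(u,d,v)$. We never use the broken SU(3) symmetry acting on $(u,d,s)$.

From now on each matrix element stands for its magnetic form factor, in nuclear magnetons, and a baryon label stands for the electromagnetic one. Let $D_B$ and $S_B$ be the connected contributions of the doubly and singly represented flavors at unit charge, and let $O_B^s$ be the strange loop. Then [1]

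$$p=\tfrac23D_N-\tfrac13S_N+O_N,\qquad n=-\tfrac13D_N+\tfrac23S_N+O_N,\qquad O_B=\tfrac13\,(O^l_B-O^s_B). \tag{2.2}$$

The measured isovector and isoscalar combinations are

$$V=p-n=D_N-S_N,\qquad I=3(p+n)=D_N+S_N+6\,O_N . \tag{2.3}$$

### B. Correlation Functions

Consider a periodic box of side $L$ and long time extent, with the source at time $0$, the current at $\tau$ and the sink at $T$. The usual ratio of three- to two-point functions gives an effective value $X^{\rm lat}$ for each quantity $X$. The ratio is linear in the current, so the effective values also satisfy (2.2). We write

$$\delta X=X^{\rm lat}-X, \tag{2.4}$$

where $X$ is the infinite-volume ground-state value at the same quark masses and momentum transfer $\mathbf q$.

Orders are counted as the pion mass $m$ tends to zero with $mL$, $mT$, $m\tau$ and $\mathbf q/m$ fixed. Logarithms are ignored in this counting. The interpolating field is assumed small in extent compared with $1/m$, as in Refs. [8,14].

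The spin-dependent spatial current is $i\,\boldsymbol\sigma\times\mathbf q\;G_M/2M$, where $M$ is the nucleon mass. Loops in which the current couples through a magnetic vertex, and loops in the two-point function, are of relative order $m^2/(4\pi f)^2$, with $f=92$ MeV. A term of order $m$ needs a coupling without the factor $1/M$. There are two such couplings, the meson current and the meson-baryon seagull. Three observations reduce these to one graph.

1. For a static baryon, the seagull graph is a sum over $\mathbf k$ of $\boldsymbol\sigma\cdot\mathbf k$ times an even function. It vanishes.
2. The leading two-meson vertices, in the Lagrangian or in the interpolating field, are spin independent. They do not contribute to $G_M$ through the meson current.
3. By parity, emission of one meson directly from the interpolating field requires a factor $\boldsymbol\sigma\cdot\mathbf k$. It lacks the energy denominator of emission from the baryon line, and so is one order higher.

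What remains is the triangle graph, in which the baryon emits a meson, the meson couples to the current, and the baryon reabsorbs it. Flavor-neutral mesons carry no charge, so the double poles of partial quenching do not enter.

### C. The Pion-Cloud Graph

Let the emission vertex be $(A/\sqrt2 f)\,\boldsymbol\sigma\cdot\nabla\phi^\dagger$, so that $A=g_A$ for $p\to n\pi^+$. Let the meson have charge $e$ under the current, and let the intermediate baryon lie at energy $E$ above the nucleon. Set $\mathbf k'=\mathbf k+\mathbf q$, $\omega^2=\mathbf k^2+m^2$ and $\omega'^2=\mathbf k'^2+m^2$. Second-order perturbation theory gives

$$\mathbf j=\frac{eA^2}{2f^2L^3}\sum_{\mathbf k}(\mathbf k+\mathbf k')\;\boldsymbol\sigma\cdot\mathbf k'\;\boldsymbol\sigma\cdot\mathbf k\;W(E), \tag{2.5}$$

$$W(E)=\int_0^T\!dt\int_t^T\!dt'\;e^{-E(t'-t)}\;\frac{e^{-\omega|t-\tau|}}{2\omega}\;\frac{e^{-\omega'|t'-\tau|}}{2\omega'} . \tag{2.6}$$

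The spin-dependent part of $\boldsymbol\sigma\cdot\mathbf k'\,\boldsymbol\sigma\cdot\mathbf k$ is $i\,\mathbf k\cdot(\boldsymbol\sigma\times\mathbf q)$. Take $\mathbf q$ along axis 2 and the current along axis 1. The graph then contributes $eA^2J(E)$ to $G_M$, where

$$J(E)=\frac{2M}{f^2L^3}\sum_{\mathbf k}k_1^2\;W(E). \tag{2.7}$$

Other directions change $J$ but not the factor $eA^2$, which is all that the cancellation below uses.

The substitution $\mathbf k\to-\mathbf k'$ exchanges $\omega$ and $\omega'$. For $E=0$ the ordered time integral may therefore be replaced by half the unordered one, and

$$J(0)=\frac{M}{f^2L^3}\sum_{\mathbf k}\frac{k_1^2}{\omega^2\omega'^2}\,h(\omega)\,h(\omega'),\qquad h(\omega)=1-\tfrac12e^{-\omega\tau}-\tfrac12e^{-\omega(T-\tau)} . \tag{2.8}$$

The divergence of the sum is independent of the geometry, so $\delta J$ is finite. Since $0<h<1$, a finite separation lowers every term.

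There are three checks. In infinite space-time at $\mathbf q=0$, the nonanalytic part of $J(0)$ is $-Mm/8\pi f^2$, the result of Ref. [15]. Poisson summation at $\mathbf q\to0$ gives the volume correction of Ref. [12],

$$\delta J(0)=-\frac{Mm}{24\pi f^2}\sum_{\mathbf n\neq0}\Big(1-\frac{2}{|\mathbf n|mL}\Big)e^{-|\mathbf n|mL}. \tag{2.9}$$

Finally, the one-pion exponentials in $2g_A^2J(0)$ reproduce the leading isovector coefficients in Eqs. (4.13)–(4.15) of Ref. [8].

## III. Octet Baryon Equalities and Loop Contributions

### A. Hyperons

Let $C_B$ be the sum of the connected $u$ and $d$ insertions. Then

$$O_B^l=-\tfrac12\,C_B+\tfrac12\,\langle B|\,\bar u\gamma_\mu u+\bar d\gamma_\mu d\,|B\rangle . \tag{3.1}$$

The last current is odd under $G$ parity and has no two-pion vertex. Any graph in which the current attaches to a light meson therefore contributes to $O_B^l$ exactly $-\frac12$ of its contribution to $C_B$.

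For two of the hyperons $C_B$ is measured: $C_\Sigma=\Sigma^+-\Sigma^-$ and $C_\Xi=\Xi^0-\Xi^-$. Experiment thus supplies the pion cloud of their loops. Indeed, before they are rewritten in terms of ratios, the equalities of Ref. [1] read

$$3\,O_\Sigma=\Sigma^++2\,\Sigma^-+S_\Sigma,\qquad 3\,O_\Xi=\Xi^0+2\,\Xi^-+D_\Xi . \tag{3.2}$$

The lattice inputs here are strange-quark insertions, which do not couple to light mesons.

For the nucleon, $C_N=D_N+S_N$, whereas experiment gives $D_N-S_N$. Symmetry alone gives no analogue of (3.2), and we must examine the couplings.

### B. The Nucleon

Let $a_D$ and $a_S$ be the connected $u$ and $d$ axial charges of the proton, so that $g_A=a_D-a_S$. By the Goldberger–Treiman relation, each amplitude $A$ is the corresponding axial transition element.

The probe current couples to the mesons $u\bar v$ and $d\bar v$, both with charge $-1$. They accompany three baryons degenerate with the nucleon. These are the isovector states $\Sigma_v^+=uuv$ and $\Sigma_v^0=udv$, and the isoscalar $\Lambda_v=udv$. The three SU(2) subgroups of the exact SU(3) fix the amplitudes.

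Under $d\leftrightarrow v$, the states $p$ and $\Sigma_v^+$ form a doublet. Their transition element equals the proton matrix element of the $d$ current minus the $v$ current. The loops cancel in this difference, so $A(\Sigma_v^+)=a_S$. Isospin then gives $A(\Sigma_v^0)=a_S/\sqrt2$.

Under $u\leftrightarrow v$, the proton is the top member of a triplet. Its transition element to the middle member is $a_D/\sqrt2$. That member is $\frac12\Sigma_v^0+\frac{\sqrt3}{2}\Lambda_v$, with phases chosen so that the vector-charge transitions are positive. Hence

$$A(\Sigma_v^+)=a_S,\qquad A(\Sigma_v^0)=\frac{a_S}{\sqrt2},\qquad A(\Lambda_v)=\frac{2a_D-a_S}{\sqrt6}. \tag{3.3}$$

It is useful to allow different couplings $(a_D,a_S)$ and $(a_D',a_S')$ at the two vertices. Comparing coefficients verifies the identity

$$\begin{aligned}\sum AA'&=\tfrac32\,a_Sa_S'+\tfrac16\,(2a_D-a_S)(2a_D'-a_S')\\ &=\tfrac35\,(a_D-a_S)(a_D'-a_S')+\tfrac1{15}\,(a_D+4a_S)(a_D'+4a_S').\end{aligned} \tag{3.4}$$

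For equal couplings with $a_D=2\mathsf F$ and $a_S=\mathsf F-\mathsf D$, the first line is the known coefficient $(5\mathsf D^2-6\mathsf{DF}+9\mathsf F^2)/3$ [10,11].

For the physical currents, the probe and ghost channels cancel. Only $n\pi^+$ remains, with charge 2 under the isovector current and charge 0 under the isoscalar and strange currents. Up to terms of order $m^2$, we therefore have

$$\delta V=2g_A^2\,\delta J(0),\qquad \delta O_N^l=-\eta\;\delta V,\qquad \delta I=\delta O_N^s=0, \tag{3.5}$$

where, from (3.4),

$$\boxed{\;\eta=\frac{3}{10}+\frac{y^2}{30}\;\ge\;\frac3{10},\qquad y=\frac{a_D+4a_S}{a_D-a_S}.\;} \tag{3.6}$$

The ratio does not depend on $L$, $T$, $\tau$ or $\mathbf q$. The bound requires only that the axial charges be real, and it is attained at the SU(6) ratio $a_D=-4a_S$.

The connected isoscalar charge $a_D+a_S$ is not an observable, but it enters only through the distance from this minimum. Its lattice value is close to $0.58$ [16]. With $g_A=1.275$ this gives

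$$y=-0.36,\qquad \eta=0.304 . \tag{3.7}$$

Any value of $a_D+a_S$ from $0.5$ to $0.7$ gives $0.300<\eta<0.310$.

The ratio is also more stable than the graph itself. Baryon recoil and a common vertex form factor change $J$ but leave (3.4) intact. Emission from the interpolating field has unknown, smearing-dependent couplings $(a_D',a_S')$. By (3.4), it contributes with the ratio

$$\eta'=\frac3{10}+\frac{y\,y'}{30}\simeq0.300-0.012\,y', \tag{3.8}$$

where $y'$ is formed from the primed couplings. It is enough that one of the two vertices lie near the minimum.

### C. The Improved Equality

Consider all linear formulas for $O_N$ built from the measured $p$ and $n$ and the lattice values of $D_N$, $S_N$ and $O_N$. Requiring the formula to be exact when the lattice values are exact places three conditions on five coefficients. The general solution is

$$\widehat O_N=O_N^{\rm lat}+\alpha\,(V^{\rm lat}-V)+\beta\,(I^{\rm lat}-I). \tag{3.9}$$

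The direct method has $\alpha=\beta=0$. By (2.3), the formula needs no disconnected calculation precisely when $\beta=-\frac16$. The two nucleon equalities of Ref. [1],

$$3\,O_N=2p+n-D_N,\qquad 3\,O_N=p+2n-S_N,$$

then correspond to $\alpha=-\frac16$ and $\alpha=+\frac16$.

Inserting (3.5) into (3.9) gives

$$\widehat O_N-O_N=\Big(\alpha-\frac\eta3\Big)\,\delta V+O(m^2). \tag{3.10}$$

Since $\delta V$ is of order $m$, the error is of second order for every geometry if and only if $\alpha=\eta/3$. The unique formula of this kind with connected input alone is

$$O_N=\tfrac16\Big\{3(p+n)-2\eta\,(p-n)-\big[(1-2\eta)\,D_N+(1+2\eta)\,S_N\big]\Big\}. \tag{3.11}$$

The cancellation applies to $J$ itself as well as to $\delta J$. The quantity in square brackets therefore has no term linear in $m$ in a chiral extrapolation, and no $1/m$ singularity in its slope with $Q^2$.

Setting $\eta=3/10$ gives a form with no parameters,

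$$\boxed{\;O_N=\frac{2p+3n}{5}-\frac{D_N+4\,S_N}{15}.\;} \tag{3.12}$$

This is still an exact identity at every $Q^2$. Its leading error is $-y^2\,\delta V/90$, which is 1.4% of that of the direct method. At $Q^2=0$ the first term equals $-0.0307\,\mu_N$.

That number appears in Ref. [1] as a quark-model estimate, and the link between the sea and the ratio $n/p$ was discussed in Ref. [17]. Equation (3.10) shows that the correction to the quark-model value is, to high accuracy, the one connected combination without a leading pion cloud.

Dividing by a hyperon moment, as in Refs. [1,2], does not achieve this. We have $\delta S_N=(\eta-\frac12)\,\delta V$. The $\Xi$ doublet, with axial charge $g_\Xi$, has $\delta S_\Xi=(g_\Xi/g_A)^2\,\delta V$. These shifts have opposite signs while $S_N$ and $S_\Xi$ have the same sign, so the errors add in $S_N/S_\Xi$. In $D_N/D_\Sigma$, the denominator contains a $\Lambda\pi$ graph with $E=M_\Lambda-M_\Sigma$, whose time dependence has no counterpart in the numerator.

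A direct calculation can also be improved. Taking $\beta=0$ gives

$$\widehat O_N=O_N^{\rm lat}-\frac\eta3\,\big(V-V^{\rm lat}\big), \tag{3.13}$$

provided both lattice numbers use the same sources, times and linear fitting procedure.

## IV. Decuplet Baryons and Higher-Order Contributions

### A. The Decuplet

Equation (3.1) also holds for decuplet correlation functions. There $C_B$ equals $\Delta^{++}-\Delta^-$, $\Sigma^{*+}-\Sigma^{*-}$, $\Xi^{*0}-\Xi^{*-}$ and zero in the four multiplets. The pion triangle is thus present in the $\Delta$ loop and absent from the $\Omega^-$ loop. The common decuplet loop assumed in Ref. [1] cannot hold at long distances.

The decuplet also enters the nucleon's cloud, with $E=E_\Delta=293$ MeV. For a spin-3/2 intermediate state, the spin factor in (2.5) becomes $\frac23\mathbf k'\cdot\mathbf k-\frac i3\boldsymbol\sigma\cdot(\mathbf k'\times\mathbf k)$. Each channel therefore contributes $-\frac13eA^2J(E_\Delta)$.

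Let $A=\mathcal C$ for $p\to\Delta^{++}\pi^-$. Isospin gives $A^2=\mathcal C^2/3$ for $\Delta^0\pi^+$. The $u\leftrightarrow v$ subgroup gives $\mathcal C^2/3$ for the symmetric state $uuv$, and isospin then gives $\mathcal C^2/6$ for $udv$. The decuplet contributions are

$$\delta V=\tfrac49\,\mathcal C^2\,\delta J(E_\Delta),\qquad \delta O_N^l=\tfrac16\,\mathcal C^2\,\delta J(E_\Delta)=\tfrac38\,\delta V,\qquad \delta I=0. \tag{4.1}$$

The ratio is now $+\frac38$, whereas (3.6) makes the octet ratio at most $-\frac3{10}$. No constants $\alpha$ and $\beta$ can remove both triangles, whatever the couplings. The nucleon therefore has no linear equality that cancels every such graph, as (3.2) does for the hyperons.

The integral over $t'-t$ in (2.6) makes $\delta J(E_\Delta)$ of order $m^2/E_\Delta$, in agreement with (3.10). The decuplet error in (3.12) is

$$\widehat O_N-O_N=\tfrac1{10}\,\mathcal C^2\,\delta J(E_\Delta). \tag{4.2}$$

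It involves only the physical $\pi N\Delta$ coupling and can be subtracted.

### B. Chiral Perturbation Theory at the Next Order

Two graphs of order $m^2$ are enhanced by the large magnetic moments. We check that the new equality does not amplify them.

In the first, the current couples to the baryon while a meson is in flight. Emission before $\tau$ and absorption after $\tau$ has weight $A^2Z$, where

$$Z=\frac1{4f^2L^3}\sum_{\mathbf k}\frac{\mathbf k^2}{\omega^3}\,\big(1-e^{-\omega\tau}\big)\big(1-e^{-\omega(T-\tau)}\big). \tag{4.3}$$

The spin factor is $-\frac13$. Division by the two-point function subtracts $\frac32g_A^2Z$ times the tree value. The connected $v$ moments are $S_N$ in $\Sigma_v$ and $(2D_N-S_N)/3$ in $\Lambda_v$. The latter follows because the middle state of the $u\leftrightarrow v$ triplet has $v$ moment $D_N/2$. Dropping terms proportional to the small loops themselves, we find

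$$\delta V=-\tfrac43g_A^2V\,\delta Z,\qquad \delta I=-2g_A^2I\,\delta Z,$$

$$\delta O^l_N=-\Big[\tfrac12a_S^2\,S_N+\tfrac1{54}(2a_D-a_S)^2(2D_N-S_N)\Big]\delta Z. \tag{4.4}$$

The second graph is the tadpole on the magnetic vertex, which arises from the double commutator of the meson field with the charge matrix. It replaces each quark charge $e_a$ by $e_a-t\sum_b\pm(e_a-e_b)$. Here $t$ is a common integral, and the minus sign applies to the ghost. Thus

$$\delta V=-2V\,\delta t,\qquad \delta O_N^l=(D_N+S_N)\,\delta t,\qquad \delta I=0. \tag{4.5}$$

Table I collects the errors. Both enhanced graphs are smaller in (3.12) than in any of the other formulas. The decuplet term is larger than in the direct method, but is known from (4.2). This order also contains a spin-dependent two-meson contact term whose connected isoscalar coefficient is unknown. We do not claim to control it.

**Table I.** Error in $\widehat O_N$ from each graph, divided by that graph's contribution to $\delta V$. The nucleon triangle uses $\eta=0.304$. The baryon-current and tadpole columns use $a_D=-4a_S$ and $D_N=-4S_N$, with the loops set to zero. The last column is the soft-pion shift of Section V, in $\mu_N$.

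| Formula | $\alpha$ | $\beta$ | $N$ triangle | $\Delta$ triangle | Baryon current | Tadpole | Shift |
|---|---|---|---|---|---|---|---|
| Direct | $0$ | $0$ | $-0.101$ | $0.125$ | $0.026$ | $-0.100$ | $+0.035$ |
| $2p+n$ | $-1/6$ | $-1/6$ | $-0.268$ | $-0.042$ | $-0.291$ | $-0.267$ | $+0.031$ |
| $p+n$ | $0$ | $-1/6$ | $-0.101$ | $0.125$ | $-0.124$ | $-0.100$ | $+0.006$ |
| $p+2n$ | $1/6$ | $-1/6$ | $0.065$ | $0.292$ | $0.043$ | $0.067$ | $-0.019$ |
| Eq. (3.12) | $1/10$ | $-1/6$ | $-0.001$ | $0.225$ | $-0.024$ | $0$ | $-0.009$ |

## V. Sea and Strangeness Contributions to Nucleon Moments

In infinite volume, with $\tau=T/2$ and $\mathbf q\to0$, Eqs. (2.8) and (3.5) give the leading error of a direct evaluation:

$$\delta O_N=-\frac\eta3\,\delta V=\frac{\eta\,g_A^2M}{9\pi^2f^2}\int_0^\infty dk\;\frac{k^4}{\omega^4}\,\big(2e^{-\omega T/2}-e^{-\omega T}\big)>0. \tag{5.1}$$

The volume correction (2.9) has the same sign for $mL>2$. Since $O_N$ is negative, both effects make it appear too small in magnitude.

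To gauge the size, take $m=135$ MeV, $T=1.2$ fm and $\mathcal C=1.5$, and keep only soft pions with $k\le2m$. At $k/m=0,\frac12,1,\frac32,2$, the integrand of (5.1) is $0$, $0.035$, $0.202$, $0.348$ and $0.409$. Simpson's rule gives $0.39\,m$ for the integral, and hence $\delta V=-0.32\,\mu_N$.

The baryon-current graph has the same integrand multiplied by $-V\omega/2M$, and gives $\delta V=+0.19\,\mu_N$. For the decuplet, Eq. (2.6) replaces the parenthesis in (5.1) by

$$\frac{\omega^2}{2s^2}\big(2e^{-sT/2}-e^{-sT}\big)+\frac{\omega^2}{\omega-E_\Delta}\Big(\frac{e^{-sT/2}}{s}-\frac{e^{-\omega T}}{2\omega}\Big),\qquad s=\omega+E_\Delta . \tag{5.2}$$

With $g_A^2\to\frac29\mathcal C^2$, this gives $\delta V=-0.02\,\mu_N$. The tadpole does not depend on $T$.

These three numbers produce the last column of Table I. The direct method is shifted by $+0.035\,\mu_N$. Equation (3.12) is shifted by $-0.009\,\mu_N$, or by $-0.004\,\mu_N$ after (4.2) is subtracted. The $p+n$ formula also does well in this example, but through a cancellation between different chiral orders that is lost for softer pions.

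The estimate omits recoil and harder pions, so it indicates only the sign and scale. It should not be applied as a correction to Ref. [6], which used two-state fits. It does show that low-lying two-particle states are as important as the reported signal. Their effect is in the direction, and of about half the size, needed to explain the gap between the direct value and that of Ref. [2].

Equation (3.12) offers a test that needs no loops. The values $O_N=-0.022$ and $-0.094\,\mu_N$ require $D_N+4S_N=-0.13$ and $+0.95\,\mu_N$, respectively. A connected calculation of this combination to $\pm0.15\,\mu_N$ would fix $O_N$ to $\pm0.01\,\mu_N$, up to isospin breaking in $p$ and $n$.

By (3.5), the strange moment $G_M^s=O_N^s$ has no error of order $m$, so the result of Ref. [5] is unaffected at this order. The loop ratio that Refs. [1,2] had to model can now be obtained as an output,

$$\frac{O_N^s}{O_N^l}=\frac{G_M^s}{G_M^s+3\,O_N}. \tag{5.3}$$

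With $O_N$ taken from (3.11), every input on the right is free of the leading pion cloud. A ratio of two directly computed loops is not, and by (5.1) it is biased upward.

## VI. Summary

At leading chiral order, the pion cloud of the light sea-quark loop in the nucleon is $-\eta$ times that of the isovector magnetic form factor, in any lattice geometry. The ratio obeys $\eta\ge3/10$ for all couplings. The physical couplings lie within 2% of this bound, and the ratio depends only weakly on the interpolating field.

This relation selects a unique linear QCD equality, Eq. (3.11), whose finite-volume and excited-state errors are of second order in the pion mass. The corresponding errors in the earlier nucleon equalities and in the direct method are of first order. The parameter-free form (3.12) removes more than 98% of the leading error of the direct method. No choice of coefficients also removes the $\Delta\pi$ contribution, which is given explicitly by (4.2). A new central value for $O_N$ now requires a correlated lattice determination of $D_N+4S_N$.
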